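\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Spherical spectral synthesis by the maximum principle]{Spherical
spectral synthesis on Damek-Ricci spaces by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of spherical spectral synthesis and of the
two-radius theorems on Damek-Ricci spaces. It uses neither the Abel
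transform nor Schwartz's theorem on mean periodic functions.
\end{abstract}

\maketitle

\section{Introduction}

A continuous function on $\R^n$ is not determined by its integrals over
all balls of one fixed radius. Two radii do suffice, unless their ratio
lies in a countable set coming from the zeros of a Bessel function
\cite{Za-72}. Delsarte \cite{De-58} had earlier found a similar two-radius
criterion for harmonicity. These results were extended to rank one
symmetric spaces by Berenstein and Zalcman \cite{BZ-80} and to Damek-Ricci
spaces by Peyerimhoff and Samiou \cite{PS-10}, who deduced them from a
spectral synthesis theorem. The purpose of this note is to give a simpler
proof of the four main theorems of \cite{PS-10}.

We fix the notation, following \cite{Rou-03,PS-10}. Let $N$ be a
generalized Heisenberg group of dimension $p+q$ with center of dimension
$q$, and let $X=X^{(p,q)}=\R\ltimes N$ be the associated Damek-Ricci space
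with its left invariant metric. The line $\R=X^{(0,0)}$ is allowed. Put
$n=p+q+1$ and $\rho=\frac p4+\frac q2$. We write $B_r(x)$ and $S_r(x)$ for
closed geodesic balls and spheres, and omit $x$ when it is the identity
$e$. With $F$ the hypergeometric function, let
\begin{equation}\label{phi}
\varphi^{(p,q)}_\lambda(r)=F\bigl(\rho-i\lambda,\rho+i\lambda,n/2,-\sinh^2(r/2)\bigr).
\end{equation}
The \emph{spherical functions} of $X$ are
$\varphi_\lambda(x)=\varphi_\lambda^{(p,q)}(d(x,e))$, $\lambda\in\C$. In
the next three statements, $r_1,r_2>0$ are fixed.

\begin{theorem}\label{balls}
Assume that no $\lambda\in\C$ satisfies
$\varphi_\lambda^{(p,q+2)}(r_1)=\varphi_\lambda^{(p,q+2)}(r_2)=0$. If
$f\in C(X)$ has integral zero over every ball of radius $r_1$ or $r_2$,
then $f=0$.
\end{theorem}

\begin{theorem}\label{spheres}
Assume that no $\lambda\in\C$ satisfies
$\varphi_\lambda^{(p,q)}(r_1)=\varphi_\lambda^{(p,q)}(r_2)=0$. If
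$f\in C(X)$ has integral zero over every sphere of radius $r_1$ or $r_2$,
then $f=0$.
\end{theorem}

\begin{theorem}\label{harm}
Assume that no $\lambda\in\C\setminus\{\pm i\rho\}$ satisfies
$\varphi_\lambda^{(p,q)}(r_1)=\varphi_\lambda^{(p,q)}(r_2)=1$. A function
$f\in C^\infty(X)$ is harmonic if and only if, for every $x\in X$, its
averages over $S_{r_1}(x)$ and $S_{r_2}(x)$ both equal $f(x)$.
\end{theorem}

The central result concerns the space $\E_0(X)$ of smooth radial functions,
with locally uniform convergence of all derivatives. A \emph{variety} is a
closed subspace $V\subsetneq\E_0(X)$ that is mapped into itself by
convolution with every compactly supported radial distribution.

\begin{theorem}[Spherical Spectral Synthesis]\label{synth}
In every variety $V\subset\E_0(X)$, those functions
$\varphi_{\lambda,k}=\frac{d^k}{d\lambda^k}\varphi_\lambda$ which belong to
$V$ span a dense subspace.
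\end{theorem}

For $X=\R$ this is the even case of Schwartz's theorem \cite{Schw-47}, and
for rank one symmetric spaces it is due to Bagchi and Sitaram
\cite{BS-79}. The proof in \cite{PS-10} has two substantial ingredients.
One is Schwartz's theorem. The other is that the dual Abel transform is an
isomorphism $\E_0(\R)\to\E_0(X)$, which is derived from explicit inversion
formulas. The later paper \cite{PS-15} treats all simply connected
noncompact harmonic manifolds by the same reduction, obtaining the
isomorphism from the wave equation, Dirichlet eigenfunction expansions and
Weyl's law.

Our proof needs neither ingredient, and it uses no Paley-Wiener or Fourier
inversion theorem. Beyond the basic properties of radial functions, it
relies on a Volterra series, the maximum principle, the Hahn-Banach
theorem and textbook complex analysis.

The general plan is Carleman's resolvent method: one shows that a
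resolvent is entire and then that it vanishes. Kahane \cite{Ka-54} proved
Schwartz's theorem in this way. Ben Natan, Benyamini, Hedenmalm and Weit
\cite{BBHW-95} used the method for Wiener's theorem on the hyperbolic
plane, and our measures $T_z$ correspond to their functions $T_\lambda f$.
The Volterra estimate \eqref{Jbound} is used in \cite[Section 2]{PS-15} to
construct $\varphi_\lambda$. Uniqueness statements like Proposition
\ref{unique} are classical for mean periodic functions, going back to
Schwartz and Leont'ev; see \cite{VV-09} for symmetric spaces. What we add
is the maximum principle argument of Lemma \ref{liouville}, which lets the
whole proof take place on $X$ itself.

Section \ref{prelim} collects the standard facts we need. Section
\ref{resolvent} contains the analytic part of the argument. Theorem
\ref{synth} is deduced from it in Section \ref{sss}, and Theorems
\ref{balls}--\ref{harm} in Section \ref{tworad}.

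\section{Preliminaries}\label{prelim}

The facts quoted in Sections \ref{radial} and \ref{conv} belong to the
basic theory of Damek-Ricci spaces, see \cite{DR-92,Rou-03}.

\subsection{Radial functions}\label{radial}

Let $\E(X)=C^\infty(X)$ and $\D(X)=C_c^\infty(X)$. A subscript $0$
indicates radial elements, and radial functions are also regarded as
functions of $r=d(\cdot,e)$. Averaging over the spheres $S_r$ defines a
continuous projection $\pi\colon\E(X)\to\E_0(X)$ which commutes with the
Laplacian $\Delta$. On radial functions,
\[
\Delta f=\frac{(\theta f')'}{\theta},\qquad
\theta(r)=\vol S_r=c_n\sinh^{n-1}(r/2)\cosh^q(r/2).
\]
The function $\theta$ is nondecreasing, and $\coth t\le1+1/t$ gives
\begin{equation}\label{meancurv}
\frac{\theta'(r)}{\theta(r)}\le\frac{n-1}{r}+2\rho .
\end{equation}
Throughout, $z$ and $\lambda$ are related by $z=-(\lambda^2+\rho^2)$. Then
$\Delta\varphi_\lambda=z\varphi_\lambda$ and $\varphi_\lambda(e)=1$.

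\subsection{Convolution}\label{conv}

The dual $\E_0'(X)$ of $\E_0(X)$ consists of the compactly supported
distributions $T$ with $\langle T,f\rangle=\langle T,\pi f\rangle$. Let
$\M_0(X)\subset\E_0'(X)$ be the subspace of complex measures, $\|\cdot\|$
the total variation norm, and $\delta$ the Dirac measure at $e$. For
$f\in\E(X)$ and $T\in\E_0'(X)$ we have
\[
(f*T)(x)=\langle T,f_x\rangle,\qquad\text{where } f_x(y)=f(xy).
\]
In particular $(f*T)(e)=\langle T,f\rangle$. If $f$ is radial, then
$f*T=T*f$ is radial. The convolution algebra $\E_0'(X)$ is commutative and
$\Delta f=f*\Delta\delta$. Thus, for $f\in\E(X)$ and $S,T\in\E_0'(X)$,
\begin{equation}\label{comm}
f*S*T=f*T*S,\qquad \Delta(f*T)=(\Delta f)*T=f*\Delta T.
\end{equation}

\subsection{The Volterra operator}

For a continuous radial function $f$ put
\[
Jf(r)=\int_0^r\!\!\int_0^s\frac{\theta(t)}{\theta(s)}\,f(t)\,dt\,ds .
\]
Since $0\le\theta(t)/\theta(s)\le1$, induction on $k$ gives
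\begin{equation}\label{Jbound}
|J^kf(r)|\le\frac{r^{2k}}{(2k)!}\,\sup_{B_r}|f| .
\end{equation}
Integrating $(\theta f')'=\theta\Delta f$ twice, we also get
\begin{equation}\label{JDelta}
J\Delta f=f-f(e)\qquad\text{for }f\in\E_0(X).
\end{equation}
If $u\in\E_0(X)$ satisfies $\Delta u=zu$ and $u(e)=0$, then
$u=z^kJ^ku\to0$. So $\varphi_\lambda$ spans the kernel of $\Delta-z$ in
$\E_0(X)$. For any $u\in\E(X)$ with $\Delta u=zu$ it follows that
$\pi(u_x)=u(x)\varphi_\lambda$, and hence
\begin{equation}\label{mvp}
u*T=\langle T,\varphi_\lambda\rangle\,u\qquad\text{for all }T\in\E_0'(X).
\end{equation}

\section{The resolvent on mean periodic functions}\label{resolvent}

\subsection{A Liouville type lemma}

The essential point in the following hypotheses is that $b$ does not depend
on $K$.

\begin{lemma}\label{liouville}
Let $H\not\equiv0$ be an entire function and $b>0$. Let $g\in\E(X)$ and
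$w_z\in\E(X)$, $z\in\C$, satisfy $(\Delta-z)w_z=H(z)g$. Assume that
\begin{itemize}
\item[a)] for each $x\in X$ we have $w_z(x)=H(z)v_z(x)$ with
$z\mapsto v_z(x)$ entire;
\item[b)] for each compact $K\subset X$ there is a constant $C$ with
\[
|H(z)|+|w_z(x)|\le Ce^{b\sqrt{|z|}}\qquad(x\in K,\ z\in\C).
\]
\end{itemize}
Then $g=0$.
\end{lemma}

\begin{proof}
We show that $v_z(e)=0$ for all $z$. As the hypotheses are invariant under
left translations, this gives $w_z=0$ for all $z$, and so $g=0$. Put
$R=(10b+1)\sqrt{2n+2}$ and take $K=B_R$ in b).

\emph{Step 1: Growth of $v_z$.} This is the classical estimate for an
entire quotient. Fix $x\in B_R$, and let $m_t$ denote the mean over the
circle $|\zeta|=t\ge1$. On this circle
\[
\log^+|v_\zeta(x)|\le\log C+b\sqrt t-\log|H(\zeta)|,
\]
because the right side is nonnegative by b). Jensen's formula gives
$m_t(\log|H|)\ge m_1(\log|H|)>-\infty$. For $t=2|z|+1$ the Poisson kernel
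of the disk $|\zeta|<t$ at $z$ is at most $3$. By subharmonicity,
\[
\log^+|v_z(x)|\le3\bigl(\log C+b\sqrt{2|z|+1}-m_1(\log|H|)\bigr).
\]
Since $3\sqrt2<5$, there is a constant $C'$ with
\begin{equation}\label{growth}
|v_z(x)|\le C'e^{5b\sqrt{|z|}}\qquad(x\in B_R,\ z\in\C).
\end{equation}

\emph{Step 2: Decay in the sector $\Sigma=\{\re z\ge|z|/2\}$.} Let
$z\in\Sigma\setminus\{0\}$ with $H(z)\ne0$. Then $v=v_z$ is smooth and
$\Delta v=zv+g$. Put $s=\re z$ and $\alpha=\sqrt{s/(n+1)}$, and let $|z|$
be so large that $\alpha\ge2\rho$. By \eqref{meancurv} and
$\tanh t\le\min(t,1)$, the smooth radial function $h=\cosh(\alpha r)$
satisfies
\[
\Delta h\le(n\alpha^2+2\rho\alpha)\,h\le sh .
\]
Let $\kappa$ be the maximum of $|v|^2/h$ on $B_R$, attained at $y$. Then
$|v(e)|^2\le\kappa\le|v(y)|^2$.

If $y\in S_R$, then \eqref{growth} and $\alpha R\ge(10b+1)\sqrt{|z|}$ give
$\kappa\le2C'^2e^{-\sqrt{|z|}}$. Otherwise $|v|^2-\kappa h$ has a local
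maximum at $y$, and at this point
\[
2s|v|^2-2|v||g|\le2\re(\bar v\,\Delta v)\le\Delta|v|^2
\le\kappa\,\Delta h\le s|v|^2,
\]
so that $|v(y)|\le2|g(y)|/s$. In both cases
\[
|v_z(e)|\le2C'e^{-\sqrt{|z|}/2}+\frac4{|z|}\sup_{B_R}|g| .
\]
By continuity we may drop the condition $H(z)\neq0$. Hence $v_z(e)\to0$ as
$z\to\infty$ in $\Sigma$.

\emph{Step 3: Conclusion.} By the Phragm\'en-Lindel\"of principle
\cite[\S5.61]{Ti-39}, an entire function of order at most $1/2$ which is
bounded on the sides of a sector of opening less than $2\pi$ is bounded in
that sector. In view of \eqref{growth}, this applies to $z\mapsto v_z(e)$
on $\C\setminus\Sigma$. So this function is bounded on $\C$, hence
constant, and the constant is $0$ by Step 2.
\end{proof}

\subsection{A uniqueness theorem}

\begin{dfn}
A measure $\mu\in\M_0(X)$ is a \emph{quotient} of $T\in\M_0(X)$ if
$(\Delta-z)^k\mu=T$ for some $z\in\C$ and $k\in\N_0$. In particular, $T$
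is a quotient of itself.
\end{dfn}

\begin{prop}\label{unique}
Let $0\ne T\in\M_0(X)$ and $g\in\E(X)$. If $g*\mu=0$ for every quotient
$\mu$ of $T$, then $g=0$.
\end{prop}

\begin{proof}
Choose $b>0$ such that $T$ is supported in $B_b$, and define
\[
\langle T_z,f\rangle=\sum_{k\ge0}z^k\langle T,J^{k+1}\pi f\rangle,\qquad
H(z)=\sum_{k\ge0}z^k\langle T,J^k1\rangle .
\]
By \eqref{Jbound}, both series converge for all $z$, the first one in the
Banach space of radial measures on $B_b$, and
\[
\|T_z\|+|H(z)|\le(b^2+1)\,\|T\|\,e^{b\sqrt{|z|}} .
\]
Consequently, for every $f\in\E(X)$ the functions $w_z=f*T_z$ are entire
in $z$ at each point and satisfy the bound b) of Lemma \ref{liouville}.
For $f\in\E_0(X)$, \eqref{JDelta} gives
\[
\langle T_z,(\Delta-z)f\rangle
=\sum_{k\ge0}z^k\langle T,J^k(f-f(e))\rangle
-\sum_{k\ge1}z^{k}\langle T,J^{k}f\rangle ,
\]
that is,
\begin{equation}\label{division}
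(\Delta-z)T_z=T-H(z)\delta .
\end{equation}

Suppose that $H\equiv0$. Then $(\Delta-z)(f*T_z)=f*T$ for every
$f\in\E(X)$. Lemma \ref{liouville}, with the constant $1$ as the entire
function, yields $f*T=0$ for every $f$, contrary to $T\ne0$. So
$H\not\equiv0$.

Now put $w_z=-g*T_z$. Since $g*T=0$, we have $(\Delta-z)w_z=H(z)g$. Let
$z_0$ be a zero of $H$ of order $m$, and expand
$T_z=\sum_j(z-z_0)^j\mu_j$. Comparing coefficients in \eqref{division}, we
find
\[
(\Delta-z_0)\mu_0=T,\qquad(\Delta-z_0)\mu_j=\mu_{j-1}\quad(0<j<m).
\]
Thus $\mu_0,\dots,\mu_{m-1}$ are quotients of $T$, and therefore
$z\mapsto w_z(x)$ vanishes at $z_0$ to order at least $m$. This verifies
a), and Lemma \ref{liouville} gives $g=0$.
\end{proof}

\section{Spherical spectral synthesis}\label{sss}

We call $u$ a \emph{generalized eigenfunction} if $(\Delta-z)^mu=0$ for
some $z\in\C$ and $m\in\N_0$.

\begin{lemma}\label{jordan}
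Every generalized eigenfunction $u$ in a variety $V$ is a linear
combination of functions $\varphi_{\lambda,k}$ lying in $V$.
\end{lemma}

\begin{proof}
Let $u\neq0$, let $m$ be minimal with $(\Delta-z)^mu=0$, and let $U$ be
the kernel of $(\Delta-z)^m$ in $\E_0(X)$. As $\Delta-z$ has a
one-dimensional kernel there, $\dim U\le m$. The functions
$(\Delta-z)^ju$, $0\le j<m$, are linearly independent and lie in
$U\cap V$. Hence $U\subset V$.

Differentiating $(\Delta+\lambda^2+\rho^2)\varphi_\lambda=0$ in $\lambda$
gives
\[
(\Delta-z)\varphi_{\lambda,k}
=-2k\lambda\,\varphi_{\lambda,k-1}-k(k-1)\,\varphi_{\lambda,k-2}.
\]
Put $u_j=\varphi_{\lambda,j}$ if $\lambda\ne0$, and $u_j=\varphi_{0,2j}$
if $\lambda=0$. By induction, $(\Delta-z)^ju_j$ is a non-zero multiple of
$\varphi_\lambda$. So $u_0,\dots,u_{m-1}$ is a basis of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{synth}]
Note first that if $S\in\E_0'(X)$ annihilates a convolution invariant
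subspace $W\subset\E_0(X)$, then $W*S=0$. Indeed, for $f\in W$ the function
$f*S$ is radial, and by \eqref{comm} we have
$\langle S',f*S\rangle=\langle S,f*S'\rangle=0$ for all $S'\in\E_0'(X)$.

Since $V$ is closed and proper, some non-zero $T\in\E_0'(X)$ annihilates
it, and so $V*T=0$. After convolving $T$ with a suitable member of a Dirac
sequence in $\D_0(X)$, we may assume that $0\ne T\in\M_0(X)$.

Let $W$ be the span of the generalized eigenfunctions in $V$. It is
convolution invariant by \eqref{comm}. By Lemma \ref{jordan} and the
Hahn-Banach theorem, it suffices to show that any $S\in\E_0'(X)$
annihilating $W$ annihilates every $f\in V$.

Let $\mu$ be a quotient of $T$, say $(\Delta-z)^k\mu=T$. Then $f*\mu\in V$
and $(\Delta-z)^k(f*\mu)=f*T=0$. So $f*\mu\in W$, and
\[
(f*S)*\mu=(f*\mu)*S=0 .
\]
Proposition \ref{unique} gives $f*S=0$. Evaluating at $e$, we obtain
$\langle S,f\rangle=0$.
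\end{proof}

\begin{remark}
Spherical spectral analysis follows: a variety $V\neq\{0\}$ contains a
non-zero generalized eigenfunction, hence some $\varphi_\lambda$. Theorem
\ref{synth} also remains true if $\E_0(X)$ is given the coarser topology
of locally uniform convergence without derivatives. A subspace closed in
that topology is closed in ours, and density in ours implies density in
that one.
\end{remark}

\section{Applications: The two-radius theorems}\label{tworad}

Proposition \ref{unique} does not require $g$ to be radial, so it yields
the two-radius theorems directly.

\begin{cor}\label{two}
Let $T_1,T_2\in\M_0(X)$, and assume that no $\lambda\in\C$ satisfies
$\langle T_1,\varphi_\lambda\rangle=\langle T_2,\varphi_\lambda\rangle=0$.
If $f\in C(X)$ and $f*T_1=f*T_2=0$, then $f=0$.
\end{cor}

\begin{proof}
We may assume that $T_1\ne0$. We may also assume that $f$ is smooth, by
passing to $\eta*f$ with $\eta$ running through a Dirac sequence in
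$\D(X)$. Let $\mu$ be a quotient of $T_1$, say $(\Delta-z)^k\mu=T_1$. The
sequence $(\Delta-z)^j(f*\mu)$, $0\le j\le k$, ends with $f*T_1=0$. If
$f*\mu\ne0$, its last non-zero term $u$ satisfies $\Delta u=zu$ and, by
\eqref{comm}, $u*T_1=u*T_2=0$. By \eqref{mvp} this contradicts the
hypothesis. So $f*\mu=0$ for every quotient $\mu$, and Proposition
\ref{unique} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{balls} and \ref{spheres}]
Let $T_j$ be integration over $B_{r_j}$, respectively $S_{r_j}$. Left
translations are isometries, so $f*T_j=0$. Corollary \ref{two} applies
because
\[
\int_{S_r}\varphi_\lambda=\theta(r)\,\varphi_\lambda^{(p,q)}(r),\qquad
\int_{B_r}\varphi_\lambda
=\frac{\theta(r)\sinh r}{n}\,\varphi_\lambda^{(p,q+2)}(r).
\]
Only the second formula needs proof. From \eqref{phi} and
$\frac{d}{dt}F(a,b,c,t)=\frac{ab}{c}F(a+1,b+1,c+1,t)$ we get
$\varphi_\lambda'(r)=\frac zn\sinh(r)\,\varphi_\lambda^{(p,q+2)}(r)$.
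Moreover,
\[
z\int_{B_r}\varphi_\lambda=\int_{B_r}\Delta\varphi_\lambda
=\theta(r)\varphi_\lambda'(r).
\]
This gives the formula for $z\ne0$, and by continuity for $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harm}]
Harmonic functions have the mean value property by \eqref{mvp}, since
$\varphi_{i\rho}=1$. Conversely, let $f$ have this property for $r_1$ and
$r_2$. Define $T_j\in\M_0(X)$ by $\langle T_j,u\rangle=(J\pi u)(r_j)$. By
\eqref{JDelta},
\[
((\Delta f)*T_j)(x)=(J\Delta\pi f_x)(r_j)=(\pi f_x)(r_j)-f(x)=0 .
\]
For $z\ne0$, that is, for $\lambda\ne\pm i\rho$, \eqref{JDelta} also gives
$\langle T_j,\varphi_\lambda\rangle=(\varphi^{(p,q)}_\lambda(r_j)-1)/z$.
For $z=0$ we have $\langle T_j,\varphi_\lambda\rangle=(J1)(r_j)>0$. Hence
Corollary \ref{two} shows that $\Delta f=0$.
\end{proof}

\end{document}
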